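\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\bCH}{\operatorname{bCH}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\KM}{\mathrm K^M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Lo}{\otimes^{\mathbf L}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\title{Koszulness of the $b$-Chow ring and higher Chow groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

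\begin{abstract}
The $b$-Chow ring of a variety is the colimit of the Chow rings of its smooth blowups. It is generated by divisors, and its toric analogue is a Koszul algebra. We show that the rational $b$-Chow ring of a complex variety is Koszul in dimension at most three, and is never Koszul in dimension six or more, even for projective space. The obstruction is motivic: the non-linear part of $\Tor_3$ is the group of indecomposable classes in the higher Chow groups $\CH^p(-,1)$ of the blowups, for $p\ge4$. The proofs use an explicit differential graded algebra which refines the $b$-Chow ring and is Koszul in every dimension.
\end{abstract}

\tableofcontents

\section{Introduction}

Given a smooth projective variety $X$, its \emph{$b$-Chow ring} $\bCH(X)$ is the colimit under pullback of the rational Chow rings of the smooth blowups of $X$, as in Holmes--Pixton--Schmitt \cite{HPS}. Molcho--Pandharipande--Schmitt \cite{MPS} proved that this ring is generated by divisor classes.

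Generation in degree one is the first of an infinite sequence of conditions. A connected graded $\Q$-algebra $A$ is \emph{Koszul} if
\begin{equation}\label{eq:koszul}
\Tor^A_n(\Q,\Q)_p=0\qquad\text{for all }p>n.
\end{equation}
For $n=2$ this asks that the relations be quadratic, and for $n=3$ that the syzygies among them be generated by linear and trivial ones. If $X$ is toric and only toric blowups are allowed, the colimit is Koszul, by Fr\"oberg's theorem on quadratic monomial rings \cite{Fr}. So are the Chow rings of $\overline{\mathcal M}_{0,n}$ (Dotsenko \cite{Do}, answering a question of Manin) and of matroids (Mastroeni--McCullough \cite{MM}).

Here we take up the corresponding question for $\bCH(X)$, which does not seem to have been considered in print. The answer turns out to involve Bloch's higher Chow groups. Write $\bCH^p(X,1)$ for the colimit of the groups $\CH^p(Y,1)$ over the smooth blowups $Y$ of $X$.

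\begin{theorem}\label{thm:tor}
For every $p\ge4$ there is a natural isomorphism
\[
\Tor_3^{\bCH(X)}(\Q,\Q)_p\;\cong\;\frac{\bCH^p(X,1)}{\bCH^1(X)\cdot\bCH^{p-1}(X,1)}.
\]
\end{theorem}

\begin{theorem}\label{thm:koszul}
Let $X$ be a smooth projective complex variety of dimension $d$.
\begin{enumerate}
\item If $d\le3$ then $\bCH(X)$ is Koszul.
\item If $d\ge6$ then $\bCH(X)$ is not Koszul. More precisely, the space in Theorem \ref{thm:tor} has uncountable dimension whenever $4\le p\le d/2+1$.
\end{enumerate}
\end{theorem}

We do not decide the cases $d=4$ and $d=5$. Note that there is no hypothesis on $X$ besides its dimension; the second part applies to $\PP^6$ and to $\overline{\mathcal M}_{0,9}$. Note also that the left side of Theorem \ref{thm:tor} involves only ordinary cycles and their intersection products. These therefore determine the indecomposable higher cycles on the right.

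Both theorems come from a commutative differential graded algebra $C$, constructed in Section \ref{sec:C} from piecewise polynomials and the Milnor $K$-theory of the function field. In Sections \ref{sec:val} and \ref{sec:homology} we show that $H_0(C)=\bCH(X)$ and $H_1(C)=\bCH(X,1)$. In Section \ref{sec:dg} we prove that $C$ satisfies \eqref{eq:koszul} in every dimension, so that any failure of Koszulness is caused by discarding its higher homology. Theorem \ref{thm:tor} follows in Section \ref{sec:tor}, and the two parts of Theorem \ref{thm:koszul} are proved in Sections \ref{sec:low} and \ref{sec:failure}.

The description of toric Chow rings and their colimit by piecewise polynomials goes back to Brion \cite{Br}. The work closest to our construction is that of Liu \cite{Liu} and Mikami \cite{Mi}, who use Milnor $K$-theory and valuations to relate Chow groups to tropical cohomology. The examples in Section \ref{sec:failure} are detected by a degeneration argument which is familiar for surfaces, see for instance \cite{CL}.

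\subsection*{Notation and setup}

We work over an algebraically closed field $k$ of characteristic zero, which in Section \ref{sec:failure} is $\C$. Throughout, $X$ is a smooth irreducible projective variety of dimension $d$ with function field $K$. A \emph{model} is a smooth projective variety with a birational morphism to $X$. Chow groups, cohomology groups and the Milnor $K$-ring $\KM$ have rational coefficients. Thus $\KM(K)$ is the quotient of the exterior algebra $\Lambda(K^*\otimes\Q)$ by the Steinberg elements $f\wedge(1-f)$.

Our complexes carry a homological \emph{degree} $n$, which the differential lowers by one, and a \emph{weight} $p\ge0$, which it preserves. The \emph{level} is $p-n$. All dg algebras are graded-commutative for the degree, and equal to $\Q$ in weight $0$. An ordinary graded algebra is placed in degree $0$, with its grading as the weight.

\section{Extending the $b$-Chow ring}\label{sec:C}

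By a \emph{pair} $(Y,D)$ we mean a model $Y$ with a simple normal crossings divisor $D=\bigcup_iD_i$ whose dual complex is a flag simplicial complex. In other words, each intersection $D_\sigma=\bigcap_{i\in\sigma}D_i$ is empty or irreducible, and it is non-empty as soon as the $D_i$ with $i\in\sigma$ meet pairwise. We call $\sigma$ a \emph{face} if $D_\sigma\neq\emptyset$, and we set $D_\emptyset=Y$.

A pair $(Y',D')$ \emph{dominates} $(Y,D)$ if $Y'$ maps to $Y$ over $X$ and $D'$ contains the preimage of $D$. Blowing up the strata of a simple normal crossings divisor in order of increasing dimension replaces its dual complex by the barycentric subdivision, which is simplicial and flag. By resolution of singularities, the pairs therefore form a directed set, and every $f\in K^*$ is a unit on $Y\setminus D$ for all sufficiently large pairs.

Fix a pair, and put
\[
P(Y,D)=\Q[x_i]/(x_ix_j: D_i\cap D_j=\emptyset),\qquad V=\mathcal O(Y\setminus D)^*\otimes\Q.
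\]
We give $x_i$ weight $1$ and degree $0$, and we give $V$ weight $1$ and degree $1$. On $\Lambda V\otimes P(Y,D)$ the level is then the polynomial degree in the $x_i$. This is a dg algebra for the derivation
\[
\partial x_i=0,\qquad \partial f=\sum_i\ord_{D_i}(f)\,x_i\quad(f\in V).
\]

Let $U_i\subset\mathcal O(Y\setminus D)^*$ be the group of functions which are regular with value $1$ at the generic point of $D_i$. If $u\in U_i$ and another component $D_j$ meets $D_i$, then $\ord_{D_j}(u)$ is the order of $u|_{D_i}$ along $D_i\cap D_j$, which is zero. So $u$ is regular with value $1$ at \emph{every} point of $D_i$.

\begin{definition}
We write $C(Y,D)$ for the quotient of $\Lambda V\otimes P(Y,D)$ by the ideal generated by
\[
f\wedge(1-f)\quad\text{for }f,1-f\in\mathcal O(Y\setminus D)^*,\qquad\text{and}\qquad u\otimes x_i\quad\text{for }u\in U_i.
\]
\end{definition}

This ideal is stable under $\partial$. Indeed, we have just seen that $\partial(u\otimes x_i)=0$. The coefficient of $x_i$ in $\partial(f\wedge(1-f))$ vanishes unless $f$ takes the value $0$, $1$ or $\infty$ along $D_i$. In these cases it is a multiple in $V$ of $1-f$, of $f$, or of $(f-1)/f$ respectively, and that function lies in $U_i$.

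For a face $\sigma$, let $L_\sigma$ be the quotient of $\Lambda V$ by the above Steinberg elements and by the $U_i$ with $i\in\sigma$. Then
\begin{equation}\label{eq:sum}
C(Y,D)=\bigoplus_\mu L_{\sigma(\mu)}\cdot\mu,
\end{equation}
where $\mu$ runs over the non-zero monomials of $P(Y,D)$ and $\sigma(\mu)$ is the support of $\mu$.

If $(Y',D')$ dominates $(Y,D)$, then pullback of functions and divisors gives a homomorphism of dg algebras $C(Y,D)\to C(Y',D')$. The relations are respected because $U_i\subset U'_j$ whenever $D'_j$ maps into $D_i$. We set
\[
P=\operatorname{colim}P(Y,D),\qquad C=\operatorname{colim}C(Y,D).
\]

\section{Valuation lemma}\label{sec:val}

Let $v$ be a valuation of $K$, trivial on $k$, with valuation ring $O$ and value group $\Gamma$. The local version of $C$ is
\[
C_v=\bigl(\KM(K)\otimes\Sym\Gamma_\Q\bigr)\big/\bigl(u\otimes\gamma:\ \gamma\in\Gamma,\ 0<\gamma\le v(u-1)\bigr),
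\]
with $\partial f=v(f)$ and $\partial\gamma=0$. We write $C_v^j$ for its part of level $j$.

\begin{lemma}[Valuation lemma]\label{lem:val}
The complex $C_v^0\to C_v^1\to C_v^2\to\cdots$ is exact in positive levels. The kernel of its first map is the subring of $C_v^0=\KM(K)$ generated by $O^*$.
\end{lemma}

\begin{proof}
Let $0=\Gamma_0\subset\dots\subset\Gamma_r=\Gamma$ be the convex subgroups of $\Gamma$. For $1\le i\le r$ let $v_i$ be the induced valuation with values in $\Gamma/\Gamma_{i-1}$, with ring $O_i$, maximal ideal $\fp_i$ and residue field $\kappa_i$. Choose subspaces $G_i\subset\Gamma_\Q$ with $(\Gamma_i)_\Q=G_1\oplus\dots\oplus G_i$, and a linear section $s\colon\Gamma_\Q\to K^*\otimes\Q$ of $v$.

For $\beta>0$, the interval $(0,\beta]$ generates the smallest convex subgroup containing $\beta$. Hence the ideal defining $C_v$ is also generated by the sets $(1+\fp_i)\otimes G_i$. Next, the section $s$ gives an isomorphism
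\begin{equation}\label{eq:residue}
\KM(K)/(1+\fp_i)\cong\KM(\kappa_i)\otimes\Lambda G_{\ge i}.
\end{equation}
To see this, observe that $f\wedge(1-f)$ vanishes in the rational exterior algebra of $K^*/(1+\fp_i)$ unless $f$ and $1-f$ are units of $O_i$, and that the remaining Steinberg elements reduce to exactly those of $\kappa_i$.

Let $F_i\subset C_v$ be the dg ideal generated by $G_1,\dots,G_i$, so that $F_0=0$ and $F_r=C_v^{\ge1}$. Since the $\fp_i$ decrease with $i$, we obtain an isomorphism of complexes
\[
F_i/F_{i-1}\cong\KM(\kappa_i)\otimes\bigl(\Lambda G_i\otimes\Sym^{>0}G_i\bigr)\otimes\bigl(\Lambda G_{>i}\otimes\Sym G_{>i}\bigr).
\]
The last factor is the Koszul resolution of $\Q$. The middle factor is a Koszul resolution with its level $0$ part removed, so its homology is $\partial(\Lambda^{>0}G_i)\cong\Lambda^{>0}G_i$, in level $1$. By induction, each $F_i$ has homology only in level $1$. This proves exactness in levels $\ge2$. It also shows that the groups $Z_i$ of level $1$ cycles in $F_i$ satisfy
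\[
Z_i/Z_{i-1}\cong\KM(\kappa_i)\otimes\Lambda^{>0}G_i.
\]

Let $N_i\subset\KM(K)$ be the subring generated by $v^{-1}(\Gamma_i)$. Then $\partial N_i\subset Z_i$, and we must show that $\partial\colon N_r/N_0\to Z_r$ is bijective. It is enough to treat each graded piece. Consider
\begin{equation}\label{eq:graded}
N_{i-1}\otimes\Lambda^{>0}G_i\longrightarrow N_i/N_{i-1}\stackrel{\partial}{\longrightarrow}\KM(\kappa_i)\otimes\Lambda^{>0}G_i.
\end{equation}
The first map is multiplication using $s$, and is surjective. The ring $N_{i-1}$ is generated by $O_i^*$, and up to sign the composite is induced by the reduction map $N_{i-1}\to\KM(\kappa_i)$ coming from \eqref{eq:residue}. The reduction map is surjective. Its kernel is the ideal $I\subset N_{i-1}$ generated by $1+\fp_i$, because $N_{i-1}/I$ is generated by $\kappa_i^*$ and satisfies the Steinberg relations. It remains to show that the first map of \eqref{eq:graded} kills $I\otimes\Lambda^{>0}G_i$. This follows by repeated use of
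\begin{equation}\label{eq:symbol}
\{u,t\}\in I\qquad\text{for }u\in1+\fp_i\text{ and }v(t)\in\Gamma_i.
\end{equation}

To prove \eqref{eq:symbol}, write $u=1-f$; we may assume $f\ne0$. Whether $\{u,t\}$ lies in $I$ depends only on $v_i(t)$, and the values for which it does form a subgroup of $\Gamma/\Gamma_{i-1}$. This subgroup contains $v_i(f)$, as $\{1-f,f\}=0$. If $0<v_i(t)<v_i(f)$, write $(1-t)u=1-t'$. Then $v_i(t')=v_i(t)$, and
\[
\{u,t\}=\{1-t',t\}=\{1-t',t/t'\}\in I.
\]
So the subgroup contains the interval $(0,v_i(f)]$. It therefore contains the smallest non-zero convex subgroup, which is $\Gamma_i/\Gamma_{i-1}$.
\end{proof}

\section{The homology of $C$}\label{sec:homology}

We recall some standard facts on the Milnor $K$-sheaves $\cK_p$ of a model $Y$. They have Gersten resolutions \cite{Ke}. In particular $\cK_*$ is the subsheaf of rings of the constant sheaf $\KM(K)$ generated by $\mathcal O_Y^*$. Moreover
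\begin{equation}\label{eq:bloch}
H^p(Y,\cK_p)=\CH^p(Y),\qquad H^{p-1}(Y,\cK_p)=\CH^p(Y,1),
\end{equation}
see \cite{Ke,MS}. These identifications are edge maps in the local-to-global spectral sequence for motivic cohomology. They respect pullbacks, and they respect products up to signs depending only on the degrees.

\begin{proposition}\label{prop:homology}
There are isomorphisms $H_n(C)_p\cong\operatorname{colim}_YH^{p-n}(Y,\cK_p)$, compatible with products up to such signs. In particular,
\[
H_0(C)=\bCH(X),\qquad H_1(C)=\bigoplus_p\bCH^p(X,1),
\]
and the homology of $C$ vanishes in levels greater than $d$.
\end{proposition}

\begin{proof}
For a pair $(Y,D)$, replace each summand $L_{\sigma(\mu)}\cdot\mu$ of \eqref{eq:sum} by the constant sheaf with that value on $D_{\sigma(\mu)}$. This gives a sheaf of dg algebras $\cC(Y,D)$ on $Y$. The strata are irreducible, so its terms are flasque and its global sections are $C(Y,D)$.

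Let $\mathfrak X=\lim Y$ be the Riemann--Zariski space. Its points are the valuations $v$ of $K/k$, and the valuation ring of $v$ is the colimit of the local rings at its centres. Let $\cC$ and $\cK_*$ be the colimits on $\mathfrak X$ of the inverse images of the corresponding sheaves on the models. Cohomology commutes with such limits of spectral spaces \cite[Tag 0A37]{St}. Hence $\cC$ has acyclic terms and global sections $C$, and $H^j(\mathfrak X,\cK_p)=\operatorname{colim}H^j(Y,\cK_p)$.

We claim that the stalk of $\cC$ at $v$ is $C_v$. Let $y\in Y$ be the centre of $v$, and send $x_i$ to $v(t_i)$, where $t_i$ is an equation for $D_i$ at $y$. In the colimit this identifies the span of the $x_i$ with $y\in D_i$ with $\Gamma_\Q$, since a function of value zero is eventually a unit at the centre. If $y\in D_i$ and $u\in U_i$, then $0<v(t_i)\le v(u-1)$. Conversely, suppose $0<v(t)\le v(u-1)$. For a large pair, $t$ and $u$ are units outside $D$, while $t$ and $(u-1)/t$ are regular at $y$. Then $u\in U_i$ for every component $D_i$ of the divisor of $t$ through $y$, so the relation $u\otimes v(t)=0$ holds in the stalk. This proves the claim.

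By Lemma \ref{lem:val}, the inclusion $\cK_*\to\cC$ is a quasi-isomorphism of sheaves of dg algebras, where $\cK_p$ has weight and degree $p$. Taking cohomology gives the first statement, and the rest follows from \eqref{eq:bloch} and $\dim Y=d$. The signs cause no trouble in degree zero: $H_0(C)$ is generated by the $x_i$, so after a change of sign in each weight the isomorphism is the ring homomorphism $x_i\mapsto[D_i]$.
\end{proof}

\section{Koszulness of $C$}\label{sec:dg}

We say that a complex \emph{has level $\le\ell$} if its homology vanishes in levels greater than $\ell$. A dg algebra $R$ is \emph{Koszul} if $\Q\Lo_R\Q$ has level $\le0$. For an ordinary graded algebra this is \eqref{eq:koszul}. The following is a dg version of a standard change-of-rings argument, see \cite[Chapter 2]{PP}.

\begin{lemma}\label{lem:change}
Let $R$ be a Koszul dg algebra.
\begin{enumerate}
\item If a dg $R$-module $M$ has level $\le\ell$, then so does $M\Lo_R\Q$.
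\item If $R\to S$ is a homomorphism of dg algebras and $S\Lo_R\Q$ has level $\le1$, then $S$ is Koszul.
\end{enumerate}
\end{lemma}

\begin{proof}
Filter $M$ by weight. The graded pieces $M_w$ are complexes of trivial modules, and $M_w\Lo_R\Q=M_w\otimes(\Q\Lo_R\Q)$. Only finitely many of them contribute to a given weight, which proves the first part. If $M$ has positive weights, the conclusion in weight $p$ uses the Koszul condition only in weights less than $p$.

For the second part, let $T=S\Lo_R\Q$, computed by the bar construction. Its part $T_+$ of positive weight is an $S$-submodule with quotient $\Q$. This gives a triangle
\[
\Q\Lo_R\Q\longrightarrow\Q\Lo_S\Q\longrightarrow(T_+\Lo_S\Q)[1].
\]
Suppose that $S$ satisfies the Koszul condition in weights less than $p$. Then $T_+\Lo_S\Q$ has level $\le1$ in weight $p$. So both outer terms have level $\le0$ in weight $p$, and we conclude by induction.
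\end{proof}

\begin{theorem}\label{thm:dg}
The dg algebra $C$ is Koszul.
\end{theorem}

\begin{proof}
Over a polynomial ring modulo quadratic monomials, the quotient by any set of variables has a linear free resolution \cite{Fr,CTV}. In particular each $P(Y,D)$ is Koszul. So is $P$, since $\Tor$ commutes with filtered colimits. By Lemma \ref{lem:change} it suffices to show that $C\Lo_P\Q$ has level $\le1$. Filtering $C$ by degree, we may forget its differential and regard it as a $P$-module graded by polynomial degree. We must then show that $\Tor_q^P(C,\Q)$ lies in polynomial degrees $\le q+1$.

Fix a pair $(Y,D)$, and let $(Y',D')$ be its barycentric subdivision. Then $Y'\setminus D'=Y\setminus D$. The ring $P'=P(Y',D')$ has a variable $x_\sigma$ for each non-empty face $\sigma$ of $(Y,D)$, and its non-zero monomials are those supported on chains of faces. The variable $x_i$ pulls back to $\sum_{\sigma\ni i}x_\sigma$. Hence $C(Y,D)\to C(Y',D')$ factors through the $P'$-module
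\[
M=(L_\emptyset\otimes P')/(U_i\otimes x_\sigma: i\in\sigma)=\bigoplus_{\mu}L_{\max(\mu)}\cdot\mu.
\]
Here $\mu$ runs over the non-zero monomials of $P'$, and $\max(\mu)$ is the largest face occurring in $\mu$, with $\max(1)=\emptyset$.

Filter $M$ by the number of vertices of $\max(\mu)$. The graded pieces are direct sums of the trivial module $L_\emptyset$ and the modules
\[
L_\sigma\otimes x_\sigma\cdot P'/(x_\tau:\tau\not\subset\sigma).
\]
Each of these has a linear resolution, with generators in polynomial degree $0$ or $1$. So $\Tor_q^{P'}(M,\Q)$ lies in polynomial degrees $\le q+1$. Every class in $\Tor_q^P(C,\Q)$ comes from some pair $(Y,D)$, and hence from such a group.
\end{proof}

\section{Relation to higher Chow groups}\label{sec:tor}

Write $A=\bCH(X)=H_0(C)$, and let $N$ be the kernel of $C\to A$. Then $H_0(N)=0$, and $H_n(N)=H_n(C)$ for $n\ge1$. Setting $T=A\Lo_C\Q$, we have a triangle
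\begin{equation}\label{eq:triangle}
N\Lo_C\Q\longrightarrow\Q\longrightarrow T.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:tor}]
Since $C$ lives in non-negative degrees, \eqref{eq:triangle} gives
\[
H_0(T)=\Q,\qquad H_1(T)=0,\qquad H_2(T)=H_1(C)\otimes_A\Q.
\]
Apply $-\Lo_A\Q$ to the triangle of $A$-modules $\tau_{\ge2}T\to T\to\Q$. As $T\Lo_A\Q=\Q\Lo_C\Q$, we obtain an exact sequence
\[
\Tor_3^C(\Q,\Q)\longrightarrow\Tor_3^A(\Q,\Q)\longrightarrow H_1(C)\otimes_A\Q\longrightarrow\Tor_2^C(\Q,\Q).
\]
By Theorem \ref{thm:dg} the outer terms vanish in weights $p\ge4$. Now $A$ is generated in weight $1$, so Proposition \ref{prop:homology} identifies the weight $p$ part of $H_1(C)\otimes_A\Q$ with the quotient in the theorem.
\end{proof}

\section{Restricting to dimension at most three}\label{sec:low}

In low dimension the higher homology of $C$ is too small to do any harm. The next proposition contains the first part of Theorem \ref{thm:koszul}.

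\begin{proposition}
If $d\le3$ then $\bCH(X)$ is Koszul.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:dg}, Lemma \ref{lem:change}(2) and \eqref{eq:triangle}, it suffices to show that $N\Lo_C\Q$ has level $\le2$.

Let $C_+$ be the part of $C$ of positive weight. The constants $k^*\otimes\Q$ are cycles of degree and weight $1$, so multiplication defines a map of dg modules
\[
M=(k^*\otimes\Q)\otimes C_+\longrightarrow N.
\]
Both sides have level $\le3$ by Proposition \ref{prop:homology}. The homology of $N$ in level $3$ is the colimit of the groups $H^3(Y,\cK_p)$ with $p\ge4$. These vanish if $d\le2$. If $d=3$, the Gersten resolution shows that they are generated by closed points with coefficients in $\KM_{p-3}(k)$. Hence $M\to N$ is surjective on homology in level $3$, and its cone $M'$ has level $\le2$.

By Lemma \ref{lem:change}(1), $M'\Lo_C\Q$ has level $\le2$. The triangle $C_+\Lo_C\Q\to\Q\to\Q\Lo_C\Q$ shows that $M\Lo_C\Q$ has level $\le1$. Together these give the required bound for $N\Lo_C\Q$.
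\end{proof}

\section{Failure of Koszulness in dimension at least six}\label{sec:failure}

From now on $k=\C$. By Theorem \ref{thm:tor}, we need higher cycles which stay indecomposable on every blowup. We detect them by their regulators.

For a polarisable rational Hodge structure $H$ of weight $2q$, put
\[
J(H)=H_\C\big/\bigl(F^{q+1}H_\C+(2\pi i)^{q+1}H\bigr).
\]
This is an additive functor, and $J(H(-1))\cong J(H)$. For a smooth projective variety $Y$, the cycle class in Deligne cohomology \cite{Bl} is a map
\[
r\colon\CH^{q+1}(Y,1)\longrightarrow J(H^{2q}(Y)).
\]
It commutes with pullback and proper pushforward, and it takes the product with a divisor to the cup product with its cohomology class. Polarisable Hodge structures are semisimple, so $r(\xi)$ has an \emph{$S$-isotypic component} for each simple Hodge structure $S$. Injective morphisms of Hodge structures split, so they preserve the non-vanishing of these components.

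We will use the following theorem of Di Gennaro--Franco \cite{DF}, which extends work of Otwinowska--Saito \cite{OS}.

\begin{theorem}[\cite{DF}]\label{thm:monodromy}
Let $W\subset\PP^{2m+1}$ be a closed subscheme whose ideal is generated in degrees less than $e$. Suppose that the general hypersurface $Z$ of degree $e$ containing $W$ is smooth. Then the monodromy of the family of these smooth hypersurfaces acts irreducibly on the quotient of $H^{2m}(Z)$ by $H^{2m}(\PP^{2m+1})$ and the classes of the $m$-dimensional components of $W$.
\end{theorem}

\begin{proposition}\label{prop:cycle}
Let $m\ge2$, and let $\mathscr S$ be a countable set of simple Hodge structures of weight $2m$. There exist a smooth projective variety $Z$ of dimension $2m$, a class $\xi\in\CH^{m+1}(Z,1)$, and a simple Hodge structure $S$ of weight $2m$, such that
\begin{enumerate}
\item $S^{2m,0}\ne0$, and $S$ is not isomorphic to a member of $\mathscr S$;
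\item the $S$-isotypic component of $r(\xi)$ is non-zero.
\end{enumerate}
\end{proposition}

\begin{proof}
We may discard the members of $\mathscr S$ whose $(2m,0)$-part is zero.

\emph{The family.} Fix $e\ge2m+2$. Let $x,y,z,u_1,\dots,u_m$ be some of the coordinates on $\PP^{2m+1}$, and put $c_t=z(xy-tz^2)$ for $t\in\C$. Consider the hypersurfaces
\[
c_tG_0+u_1G_1+\dots+u_mG_m=0,
\]
where $G_0$ has degree $e-3$ and the other $G_i$ have degree $e-1$. For fixed $t$, these are all the hypersurfaces of degree $e$ containing the complete intersection $W_t=\{u_1=\dots=u_m=c_t=0\}$.

For each $t$ the general one is smooth. Away from $W_t$ this is Bertini's theorem. At a singular point on $W_t$ we would have $G_1=\dots=G_m=0$, and either $G_0=0$ or the point is singular on $W_t$. Since $W_t$ is reduced of dimension $m$, general $G_i$ exclude both cases.

Let $B$ be the open set of parameters $(t,G_0,\dots,G_m)$ giving smooth hypersurfaces, and let $\mathcal Z\to B$ be the family. Write $B^\circ=\{t\ne0\}$. Inside $\{u_1=\dots=u_m=0\}$, every fibre $Z_b$ contains the $m$-plane $\Pi_z=\{z=0\}$ and the quadric $Q=\{xy=tz^2\}$. For $t=0$ the quadric splits into the planes $\Pi_x=\{x=0\}$ and $\Pi_y=\{y=0\}$. Let $h$ be the hyperplane class, and let
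\[
H_b=\langle h^m,[\Pi_z],[Q]\rangle^\perp\subset H^{2m}(Z_b).
\]
The $H_b$ form a direct summand of the variation of Hodge structure over $B$. Its monodromy is irreducible, by Theorem \ref{thm:monodromy} applied to $W_1$. We have $H_b^{2m,0}\ne0$ because $e\ge2m+2$.

By the excess intersection formula, two $m$-planes in $Z_b$ meeting in a $\PP^a$ have intersection number
\[
\int_{\PP^a}\frac{(1+h)^{a+1}}{1+eh}=\frac{1-(1-e)^{a+1}}{e}.
\]
Taking $a=m$ and $a=m-1$, we find that for $t=0$ the Hodge class $\delta=[\Pi_x]-[\Pi_y]$ lies in $H_b$, and that
\begin{equation}\label{eq:delta}
\delta\cdot[\Pi_x]=(1-e)^m\ne0.
\end{equation}

\emph{The simple summands.} On the universal cover $\widetilde B$, identify all the $H_b$ with one rational vector space $H$. Let $H'\subset H$ consist of the vectors which lie in $F^1$ at every point of $\widetilde B$. Let $H''\subset H$ be spanned by the images of those linear maps from members of $\mathscr S$ which preserve the Hodge filtration at every point. Both subspaces are invariant under monodromy.

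We have $H'\ne H$ because $H_b^{0,2m}\ne0$. We have $H''\ne H$ because a direct sum of members of $\mathscr S$ contains no non-zero Hodge class, whereas $\delta\ne0$. By irreducibility, $H'=H''=0$. Each of the countably many non-zero vectors and maps in question thus satisfies its condition only on a proper closed analytic subset of $\widetilde B$. A Hodge substructure with no $(2m,0)$-part lies in $F^1$. So for very general $b$, \emph{every} simple summand of $H_b$ satisfies (1).

\emph{The cycle.} Over $B^\circ$, the function $x/z$ on $Q$ has divisor $\{x=z=0\}-\{y=z=0\}$, and the function $y/x$ on $\Pi_z$ has the opposite divisor. We obtain a class
\[
\xi=(Q,x/z)+(\Pi_z,y/x)\in\CH^{m+1}(\mathcal Z|_{B^\circ},1).
\]
On the total space of the quadrics over $B$, the function $x/z$ has one further zero. It is simple, and lies along $\{t=x=0\}$. Thus the boundary of $\xi$ along $t=0$ in the localisation sequence is $\pm[\Pi_x]$.

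Project the regulators of the restrictions $\xi_b$ to $H_b$. Using integral coefficients, with the projection of integral cohomology as lattice, this gives a holomorphic normal function $\nu$ on $B^\circ$. As usual, the monodromy of a local lift of $\nu$ to the holomorphic bundle $H_\C/F^{m+1}$ is the Leray component in $H^1(B^\circ,H)$ of the Betti class of $\xi$; see \cite{KL}.

Choose a small disc in $B$ transverse to $t=0$. The local system is trivial on this disc, and Betti classes commute with boundary maps. So, up to sign and Tate twist, the lift changes by the projection of $[\Pi_x]$ as we go around the punctured disc. This is non-zero by \eqref{eq:delta}. Hence no non-zero multiple of $\nu$ vanishes identically, and $\nu(b)$ is not torsion for very general $b$.

For very general $b$, then, $r(\xi_b)$ has non-zero image in $J(H_b)$, and hence in $J(S)$ for some simple summand $S$ of $H_b$. The triple $(Z_b,\xi_b,S)$ has the required properties.
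\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{thm:koszul}]
Put $m=p-2$, so that $m\ge2$ and $d\ge2m+2$. Call a simple Hodge structure $S$ of weight $2m$ \emph{new} if $S^{2m,0}\ne0$ and $S$ does not occur in $H^{2m}(X)$. A new $S$ does not occur in $H^{2m}(Y)$ for any model $Y$, because the complement of $H^{2m}(X)$ there has no $(2m,0)$-part.

For $\eta\in\CH^p(Y,1)$, let $r_S(\eta)$ be the $S(-1)$-isotypic component of $r(\eta)\in J(H^{2m+2}(Y))$. Passing to the colimit gives a linear map $r_S$ on $\bCH^p(X,1)$. Pullback between models is injective on cohomology, so non-vanishing of $r_S(\eta)$ can be checked on any model carrying $\eta$.

If $S$ is new, then $r_S$ vanishes on $\bCH^1(X)\cdot\bCH^{p-1}(X,1)$. Indeed, the regulator of a product $D\cdot\eta'$ is the image of $r(\eta')$ under the morphism
\[
[D]\cup-\colon H^{2m}(Y)(-1)\longrightarrow H^{2m+2}(Y),
\]
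whose source does not contain $S(-1)$.

Suppose that the quotient in Theorem \ref{thm:tor} has at most countable dimension. Each class has only finitely many non-zero components, so $r_S\ne0$ for only countably many new $S$, up to isomorphism. Let $\mathscr S$ consist of these and of the simple summands of $H^{2m}(X)$. Take $(Z,\xi,S)$ as in Proposition \ref{prop:cycle}. Then $S$ is new and $r_S=0$.

The variety $Z\times\PP^{d-2-2m}$ is birational to a subvariety of codimension two in $\PP^d$. Pull this subvariety back along a finite surjection $X\to\PP^d$, and take a component dominating it. We obtain a subvariety of codimension two in $X$ with a dominant rational map to $Z$. By embedded resolution and resolution of indeterminacy, its strict transform $W$ in some model $Y$ is smooth and has a surjective morphism $g\colon W\to Z$.

Let $Y'$ be the blowup of $Y$ along $W$, with exceptional divisor $j\colon E\to Y'$ and projection $\pi\colon E\to W$. By the blowup formula, the morphism
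\[
j_*\pi^*g^*\colon H^{2m}(Z)(-1)\longrightarrow H^{2m+2}(Y')
\]
is injective. The class $\eta=j_*\pi^*g^*\xi\in\CH^p(Y',1)$ therefore has $r_S(\eta)\ne0$, a contradiction.
\end{proof}

\end{document}
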